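# Global constraints on muon-neutrino non-standard interactions with arbitrary quark and flavor structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on non-standard interactions (NSI) of muon neutrinos with quarks usually assume one quark, or one flavor entry, at a time. We remove both restrictions for vector NSI. We show that a linear combination of the two NuTeV couplings and the coherent scattering rate equals a positive-definite quadratic form in all ten real parameters that involve $\nu_\mu$. With all ten free, the isovector couplings, which matter effects hardly probe, satisfy $-0.009<(\varepsilon^{uV}_{\mu\mu}-\varepsilon^{dV}_{\mu\mu})/2<0.007$ and $|\varepsilon^{uV}_{\mu\alpha}-\varepsilon^{dV}_{\mu\alpha}|/2<0.052$ at 90% C.L. Adding oscillation bounds gives $-0.013<\varepsilon^{qV}_{\mu\mu}<0.028$ and $|\varepsilon^{qV}_{\mu\tau}|<0.056$ for both quarks. The diagonal intervals are seven times narrower than the recent NOvA ones and three times narrower than the DUNE projection. We also extend the argument to axial couplings. The limits apply to mediators well above a few GeV.

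## I. Introduction

New neutral-current interactions of neutrinos accompany many models of neutrino mass. Their couplings to light quarks are described by

$$-\mathcal L_{\rm NSI}=2\sqrt2\,G_F\sum_{q=u,d}\ \sum_{P=L,R}\ \sum_{\alpha\beta}\varepsilon^{qP}_{\alpha\beta}\,(\bar\nu_\alpha\gamma_\rho L\nu_\beta)(\bar q\gamma^\rho Pq),\tag{1}$$

where the $\varepsilon^{qP}$ are Hermitian matrices and $\varepsilon^{qV,A}=\varepsilon^{qL}\pm\varepsilon^{qR}$. We assume that there are no charged-current NSI and no NSI with electrons. We also assume that Eq. (1) holds up to $Q^2\sim20\ {\rm GeV}^2$.

Building on Davidson et al. [1], Escrihuela, Miranda, Tórtola and Valle [2] combined NuTeV [3] with atmospheric data. They obtained $|\varepsilon^{qV}_{\mu\mu}|\lesssim0.04$ and diagonal axial limits of order $0.1$. Their analysis took real couplings, two flavors, one quark at a time and $\varepsilon_{\tau\tau}=0$. Diagonal and flavor-changing couplings were treated separately.

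Later work relaxed some of these assumptions. Coloma et al. [4] made a three-flavor fit of vector NSI that included NuTeV, again for one quark at a time. They also displayed the NuTeV region in the $(\varepsilon^{uV}_{\mu\mu},\varepsilon^{dV}_{\mu\mu})$ plane with all other couplings set to zero, and left the general case open. The effective-theory fits of Refs. [5,6] allow both quarks but are linear and flavor diagonal. The global fit of Ref. [7] takes real couplings with a flavor structure common to both quarks, and does not use deep inelastic data.

The obstacle to a general limit is the isovector direction $\varepsilon^{uV}\simeq-\varepsilon^{dV}$. It nearly drops out of Earth matter effects and of coherent elastic neutrino–nucleus scattering (CE$\nu$NS) [8]. Gehrlein et al. [9] recently bounded its diagonal entries with NOvA neutral-current events, finding $-0.18<\varepsilon^{uV}_{\mu\mu}<0.10$ and $-0.10<\varepsilon^{dV}_{\mu\mu}<0.17$. Deep inelastic scattering is much more precise. However, it supplies only two numbers, in which flavor-changing terms can compensate diagonal ones.

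Here we show that these two numbers, together with the CE$\nu$NS rate, suffice to bound all ten vector parameters. The calculation is analytic, and every limit can be reproduced by hand from the inputs quoted.

Section II sets out the observables and the statistical method. Section III treats NuTeV, and Sec. IV derives the sum rule with CE$\nu$NS. We add oscillation data in Sec. V and axial couplings in Sec. VI. Section VII discusses the approximations and the outlook.

## II. Observables in neutrino–nucleon and neutrino–nucleus scattering

A $\nu_\mu$ beam probes one column of each NSI matrix, which we write as a vector $\boldsymbol\varepsilon=(\varepsilon_{e\mu},\varepsilon_{\mu\mu},\varepsilon_{\tau\mu})$. The subscript $\mu$ denotes its real diagonal entry and $\perp$ its two complex flavor-changing entries. We set $\hat{\boldsymbol\mu}=(0,1,0)$. Since the outgoing flavor is not observed, an isoscalar target measures [1,2]

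$$g_P^2=\sum_{q=u,d}\big|g^{qP}\hat{\boldsymbol\mu}+\boldsymbol\varepsilon^{qP}\big|^2,\qquad P=L,R.\tag{2}$$

The radiatively corrected Standard Model (SM) couplings appropriate to NuTeV are [4]

$$g^{uL}=0.3493,\quad g^{dL}=-0.4269,\quad g^{uR}=-0.1551,\quad g^{dR}=0.0776 .$$

As in Ref. [9], we use isoscalar and isovector combinations,

$$\mathbf s=\tfrac12(\boldsymbol\varepsilon^{uV}+\boldsymbol\varepsilon^{dV}),\qquad \mathbf t=\tfrac12(\boldsymbol\varepsilon^{uV}-\boldsymbol\varepsilon^{dV}),$$

and likewise $\mathbf s^A,\mathbf t^A$ for axial NSI. The full couplings are

$$\mathbf V_0=v_0\hat{\boldsymbol\mu}+\mathbf s,\quad \mathbf V_1=v_1\hat{\boldsymbol\mu}+\mathbf t,\quad \mathbf A_0=\mathbf s^A,\quad \mathbf A_1=a_1\hat{\boldsymbol\mu}+\mathbf t^A,$$

with $v_0=-0.07755$, $v_1=0.27175$ and $a_1=0.50445$. We drop the SM isoscalar axial coupling, which is $-5\times10^{-5}$. Expanding Eq. (2) gives

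$$S\equiv g_L^2+g_R^2=|\mathbf V_0|^2+|\mathbf V_1|^2+|\mathbf A_0|^2+|\mathbf A_1|^2,\tag{3}$$

$$D\equiv g_L^2-g_R^2=2\,{\rm Re}\,(\mathbf V_0^\dagger\mathbf A_0+\mathbf V_1^\dagger\mathbf A_1).\tag{4}$$

Here $D$ is the Paschos–Wolfenstein ratio [10]. Writing $\delta$ for a departure from the SM, we define

$$\Delta=\delta S-\lambda\,\delta D,\qquad \lambda=v_1/a_1=0.5387 .\tag{5}$$

For CE$\nu$NS on a nucleus $(Z,N)$, the $\nu_\mu$ rate in units of its SM value is

$$\eta=\frac{|q_0\hat{\boldsymbol\mu}+\mathbf p|^2}{q_0^2},\qquad \mathbf p=\mathbf s-\kappa\mathbf t,\qquad \kappa=\frac{N-Z}{3(N+Z)},\qquad q_0=\frac{Zg_V^p+Ng_V^n}{3(N+Z)} .\tag{6}$$

We use $g_V^p=0.0297$ and $g_V^n=-0.5117$ [11]. For germanium ($Z=32$, $N=40.7$) this gives $q_0=-0.09113$ and $\kappa=0.0399$.

**Data.** NuTeV finds $g_L^2=0.30005\pm0.00137$ and $g_R^2=0.03076\pm0.00110$, with correlation $-0.017$ [3,4]. The nuclear and partonic corrections of Bentz et al. [12] shift these values by $(+0.00242,-0.00155)$ [4]. We apply the shift and assign it a fully correlated uncertainty of 100%. This adds $\pm0.0040$ to $D$, nearly twice the corresponding error used in Ref. [2]. We obtain

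$$\delta D=-0.00091\pm0.00435,\quad \delta S=-0.00265\pm0.00195,\quad \Delta=-0.00216\pm0.00220,\tag{7}$$

with ${\rm cov}(\Delta,\delta D)=-6.06\times10^{-6}$.

Atzori Corona et al. [11] combine the 2026 COHERENT germanium result [13] with CsI, argon and reactor data. With the $\nu_e$ rate left free, they find $\eta=0.94^{+0.14}_{-0.12}$. We take

$$\eta=0.94\pm0.14\tag{8}$$

and evaluate Eq. (6) for germanium, which provides the most precise of these measurements. The choice of nucleus is examined in Sec. VII.

**Method.** Let $\chi^2$ be the Gaussian function of $(g_L^2,g_R^2,\eta)$ defined by these inputs. A 90% C.L. interval for one parameter is the projection of the region $\chi^2\le\chi^2_{\min}+2.71$.

Consider the point $s_\mu=0.0045$, $t_\mu=-0.0027$, with all other NSI zero. It predicts $\delta D=-0.00272$, $\Delta=-0.00067$ and $\eta=0.901$, so $\chi^2<0.54$ there. Hence $\chi^2<3.25<1.81^2$ throughout the region.

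By the Cauchy–Schwarz inequality, any linear combination $O$ of the three observables, with measured value $\hat O\pm\sigma_O$, then obeys

$$|O-\hat O|\le1.81\,\sigma_O .\tag{9}$$

In particular,

$$-0.00878<\delta D<0.00696,\quad -0.00618<\delta S<0.00088,\quad \Delta<0.00183,\quad 0.686<\eta<1.194 .\tag{10}$$

All our limits follow from Eq. (9). They therefore contain the intervals that a numerical profile of this $\chi^2$ would give.

## III. Constraints from NuTeV data

Until Sec. VI we take the NSI to be purely vector, as in Refs. [4,9]. The free parameters are the ten real components of $\mathbf s$ and $\mathbf t$.

Now $\mathbf A_0=0$ and $\mathbf A_1=a_1\hat{\boldsymbol\mu}$, so Eq. (4) becomes

$$\delta D=2a_1t_\mu .\tag{11}$$

This relation has no quadratic terms. The other nine parameters drop out however large they are, and Eq. (10) gives

$$-0.0088<t_\mu<0.0070 .\tag{12}$$

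Equation (3) gives $\delta S=2v_0s_\mu+2v_1t_\mu+|\mathbf s|^2+|\mathbf t|^2$. By Eq. (11), the second term equals $\lambda\,\delta D$. Therefore

$$\Delta=2v_0s_\mu+|\mathbf s|^2+|\mathbf t|^2,\qquad\text{that is,}\qquad |\mathbf V_0|^2+|\mathbf t|^2=v_0^2+\Delta<0.00785 .\tag{13}$$

The couplings thus lie in a ball whose radius is set by the small SM coupling $v_0$. Using $|\mathbf s_\perp\pm\mathbf t_\perp|^2\le2(|\mathbf s_\perp|^2+|\mathbf t_\perp|^2)$, we find

$$|\boldsymbol\varepsilon^{qV}_\perp|<0.13,\qquad q=u,d.\tag{14}$$

Only one cancellation remains in Eq. (13): a reduction of $|\mathbf V_0|$ can make room for $\mathbf t$.

## IV. Constraints from coherent scattering

CE$\nu$NS limits this cancellation, because it bounds the isoscalar coupling from below. The use of targets with different $N/Z$ to separate quark couplings goes back to Ref. [14]. Here NuTeV acts as the $N=Z$ target.

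Equation (6) can be written as

$$q_0^2(\eta-1)=2q_0(s_\mu-\kappa t_\mu)+|\mathbf s-\kappa\mathbf t|^2 .$$

We multiply this by $\beta=v_0/q_0=0.851$ and subtract it from the first form of Eq. (13). The term in $s_\mu$ cancels. The only linear term left is $2v_0\kappa t_\mu$, which Eq. (11) expresses through $\delta D$. We arrive at the sum rule

$$\boxed{\ \Omega\equiv\Delta-v_0q_0(\eta-1)-\frac{v_0\kappa}{a_1}\,\delta D\;=\;|\mathbf s|^2+|\mathbf t|^2-\beta\,|\mathbf s-\kappa\mathbf t|^2\ }\tag{15}$$

The left side is measured, and the identity holds to all orders in the NSI.

Call the right side $\mathcal Q$, and set $d=1-\beta(1+\kappa^2)=0.1477$. Completing the square in two ways gives

$$\mathcal Q=(1-\beta)\Big|\mathbf s+\frac{\beta\kappa}{1-\beta}\mathbf t\Big|^2+\frac{d}{1-\beta}|\mathbf t|^2=(1-\beta\kappa^2)\Big|\mathbf t+\frac{\beta\kappa}{1-\beta\kappa^2}\mathbf s\Big|^2+\frac{d}{1-\beta\kappa^2}|\mathbf s|^2 .\tag{16}$$

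Since $d>0$, the form is positive definite. Every nonzero vector NSI of $\nu_\mu$ therefore raises $\Omega$ above its SM value of zero, and no choice of quark couplings, flavors or phases can produce a cancellation. The positivity of $d$ comes from the neutron excess of the nucleus, which makes $|q_0|$ larger than $|v_0|$.

Numerically,

$$\Omega=\Delta-0.00707(\eta-1)+0.0061\,\delta D=-0.00174\pm0.00240 .$$

This agrees with the SM, and Eq. (9) gives $\Omega<0.0026$. From Eq. (16) we have $\mathcal Q\ge0.990|\mathbf t|^2$ and $\mathcal Q\ge0.147|\mathbf s|^2$, so

$$|\mathbf t|<0.0513,\qquad |\mathbf s|<0.133 .\tag{17}$$

With Eq. (12), this implies $\varepsilon^{qV}_{\mu\mu}<0.15$.

The lower limits on the diagonal couplings are stronger. Dropping $|\mathbf p|^2\ge0$ in Eq. (6) and recalling that $q_0<0$, we get $p_\mu\ge q_0(\eta-1)/2$. The quark couplings are

$$\varepsilon^{uV}_{\mu\mu}=p_\mu+(1+\kappa)\frac{\delta D}{2a_1},\qquad \varepsilon^{dV}_{\mu\mu}=p_\mu-(1-\kappa)\frac{\delta D}{2a_1}.\tag{18}$$

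Each is therefore bounded below by a linear combination of observables. These combinations are measured to be $0.0018\pm0.0078$ and $0.0036\pm0.0076$, and Eq. (9) yields

$$\varepsilon^{uV}_{\mu\mu}>-0.013,\qquad \varepsilon^{dV}_{\mu\mu}>-0.011 .\tag{19}$$

## V. Combining with oscillation data

The weakest direction in Eq. (17) is the isoscalar one, which is the direction that oscillations probe. For a neutron-to-proton ratio of $1.05$, the NSI potential in the Earth is proportional to [9]

$$\boldsymbol\varepsilon^\oplus=6.15\,\mathbf s-0.05\,\mathbf t .\tag{20}$$

We use only its off-diagonal entries, so no assumption on $\varepsilon_{\tau\tau}$ is needed. We impose

$$|\varepsilon^\oplus_{\mu\tau}|\le0.025,\qquad |\varepsilon^\oplus_{\mu e}|\le0.2 .\tag{21}$$

These rounded values contain the 90% C.L. ranges of the global fit [7], which marginalizes over real couplings. They also contain those of IceCube DeepCore [15], which allows complex couplings one at a time. We apply them as hard cuts, so the results of this section are conditional on Eq. (21). The test point of Sec. II passes the cuts, and Eq. (9) still holds.

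Solving Eq. (20) for $\mathbf s$ gives $\boldsymbol\varepsilon^{uV}=\boldsymbol\varepsilon^\oplus/6.15+1.008\,\mathbf t$ and $\boldsymbol\varepsilon^{dV}=\boldsymbol\varepsilon^\oplus/6.15-0.992\,\mathbf t$. With Eq. (17),

$$|\varepsilon^{qV}_{\mu\tau}|<0.056,\qquad |\varepsilon^{qV}_{\mu e}|<0.085 .\tag{22}$$

In the same way, $\mathbf p=\boldsymbol\varepsilon^\oplus/6.15-0.032\,\mathbf t$ gives $|\mathbf p_\perp|<0.035$. Equation (6) then requires

$$(q_0+p_\mu)^2\ge q_0^2\eta-0.035^2 .$$

For $\eta>0.686$ this allows two branches. The first has $p_\mu>0.158$. It is the familiar second solution of CE$\nu$NS fits, in which the weak charge changes sign. But Eq. (17) gives $|\mathbf p|\le|\mathbf s|+\kappa|\mathbf t|<0.136$, so this branch lies outside the 90% C.L. region for every choice of quark couplings.

On the remaining branch,

$$p_\mu\le F(\eta)\equiv|q_0|-\sqrt{q_0^2\eta-0.035^2}.$$

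The function $F$ is convex, with $F(0.686)=0.0243$ and $F(1.194)=-0.0021$. It lies below its chord, so

$$p_\mu\le0.0112-0.052\,(\eta-0.94).$$

Inserting this in Eq. (18) bounds the two couplings from above by linear combinations measured to be $0.0103\pm0.0086$ and $0.0121\pm0.0084$. Together with Eq. (19),

$$-0.013<\varepsilon^{uV}_{\mu\mu}<0.026,\qquad -0.011<\varepsilon^{dV}_{\mu\mu}<0.028 .\tag{23}$$

**Table I.** Limits on vector NSI at 90% C.L. In the first two columns of results, all ten parameters vary together. Reference [2] takes one quark, with its axial coupling free. Reference [9] takes both quarks and diagonal couplings only.

| Parameter | NuTeV + CE$\nu$NS | With Eq. (21) | Ref. [2] | NOvA [9] | DUNE, projected [9] |
|---|---|---|---|---|---|
| $\varepsilon^{uV}_{\mu\mu}$ | $(-0.013,\,0.15)$ | $(-0.013,\,0.026)$ | $\pm0.044$ | $(-0.18,\,0.10)$ | $(-0.060,\,0.069)$ |
| $\varepsilon^{dV}_{\mu\mu}$ | $(-0.011,\,0.15)$ | $(-0.011,\,0.028)$ | $\pm0.042$ | $(-0.10,\,0.17)$ | $(-0.059,\,0.072)$ |
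| $t_\mu$ | $(-0.009,\,0.007)$ | same | | | |
| $\lvert\mathbf t_\perp\rvert$ | $<0.052$ | same | | | |
| $\lvert\varepsilon^{qV}_{\mu\tau}\rvert$ | $<0.13$ | $<0.056$ | | | |
| $\lvert\varepsilon^{qV}_{\mu e}\rvert$ | $<0.13$ | $<0.085$ | | | |

## VI. Axial couplings

We now restore $\mathbf s^A$ and $\mathbf t^A$, which makes twenty real parameters. The test point of Sec. II is still available, so Eq. (10) remains valid.

Equations (3) and (4) give

$$S-\lambda D=|\mathbf A_0-\lambda\mathbf V_0|^2+|\mathbf V_1-\lambda\mathbf A_1|^2+(1-\lambda^2)\big(|\mathbf V_0|^2+|\mathbf A_1|^2\big).$$

We subtract the SM value $v_0^2+(1-\lambda^2)a_1^2$ and define $b=2t^A_\mu=\varepsilon^{uA}_{\mu\mu}-\varepsilon^{dA}_{\mu\mu}$. This generalizes Eq. (13) to

$$|\mathbf s^A-\lambda\mathbf V_0|^2+|\mathbf t-\lambda\mathbf t^A|^2+(1-\lambda^2)\big(|\mathbf V_0|^2+|\mathbf t^A|^2\big)=v_0^2+\Delta-(1-\lambda^2)a_1b .\tag{24}$$

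The left side is non-negative. With all twenty parameters free, we therefore have

$$\varepsilon^{uA}_{\mu\mu}-\varepsilon^{dA}_{\mu\mu}<0.022 .\tag{25}$$

The flavor-changing part of the left side of Eq. (24) is

$$\tfrac12\sum_q\big(|\boldsymbol\varepsilon_\perp^{qV}|^2+|\boldsymbol\varepsilon_\perp^{qA}|^2-2\lambda\,{\rm Re}\,\boldsymbol\varepsilon_\perp^{qV\dagger}\boldsymbol\varepsilon_\perp^{qA}\big).$$

It is at least $\tfrac12(1-\lambda^2)\sum_q|\boldsymbol\varepsilon^{qX}_\perp|^2$ for either $X=V$ or $X=A$. Hence

$$\sum_q|\boldsymbol\varepsilon^{qX}_\perp|^2<0.0222-1.009\,b,\qquad X=V,A.\tag{26}$$

The single parameter $b$ thus controls all the others. For $b\ge0$, every flavor-changing coupling is below $0.15$. NuTeV cannot exclude large negative $b$, because a common flavor rotation of $\mathbf V_1$ and $\mathbf A_1$ leaves $S$ and $D$ unchanged.

Finally, consider the diagonal scenario of Ref. [2], with one quark and only $v=\varepsilon^{qV}_{\mu\mu}$ and $a=\varepsilon^{qA}_{\mu\mu}$ nonzero. The points $(v,a)=(0.004,-0.006)$ for $u$ and $(0.004,0.003)$ for $d$ have $\chi^2=0.18$ and $0.27$. Equation (10) therefore applies again.

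Here $p_\mu=(1\mp\kappa)v/2$, with the upper sign for $u$. The allowed range of $\eta$ gives

$$u:\ v\in[-0.0177,\,0.0327]\cup[0.347,\,0.398],\qquad d:\ v\in[-0.0163,\,0.0302]\cup[0.320,\,0.367].$$

The total couplings $V=g^{qL}+g^{qR}+v$ and $A=g^{qL}-g^{qR}+a$ satisfy

$$\begin{aligned}u:&\quad V^2+A^2=0.29213+2\,\delta S,& VA&=0.0980+\delta D,\\ d:&\quad V^2+A^2=0.37653+2\,\delta S,& VA&=0.1762+\delta D.\end{aligned}$$

In the upper ranges of $v$, the first relation forces $|VA|<0.02$, which contradicts the second. In the lower ranges, the second relation fixes the sign of $A$ and the first fixes its size:

$$-0.027<\varepsilon^{uA}_{\mu\mu}<0.009,\qquad -0.022<\varepsilon^{dA}_{\mu\mu}<0.025 .\tag{27}$$

The best intervals in Ref. [2] are $(-0.094,0.14)$ and $(-0.072,0.057)$. Ours are narrower by factors of $6.5$ and $2.7$, and do not require $\varepsilon_{\tau\tau}=0$.

## VII. Discussion and future prospects

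We have bounded all vector NSI of muon neutrinos with up and down quarks simultaneously. Percent-level diagonal limits were already available when the quark couplings are restricted or flavor change is omitted [1,4,5]. The sum rule (15) shows that such limits survive without these restrictions. It also bounds the complex isovector flavor-changing couplings, for which we know of no comparable limit.

We do not improve the one-quark flavor-changing limits of Ref. [2], which are $0.007$ (vector) and $0.039$ (axial) and rest on stronger assumptions. Our limits also do not apply to light mediators, whereas those of Ref. [9] extend down to about 1 GeV.

The identities above are exact consequences of Eqs. (2) and (6). Their application to data involves the following approximations.

**Electron neutrinos in the beam.** Like Refs. [2,4], we treated the NuTeV beam as pure $\nu_\mu$. In fact a fraction $f\simeq0.017$ of the interactions is due to $\nu_e$ [3]. Suppose that $\nu_e$ also has arbitrary vector NSI. Then $S$ and $D$ are averages over the two flavors, and Eq. (15) becomes

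$$\Omega=(1-f)\mathcal Q+f\,[\Delta_e-2v_0\kappa\,t_{ee}]-f\,v_0q_0(\eta-1).$$

Applying Eq. (13) to the electron column shows that the bracket is at least $(t_{ee}-v_0\kappa)^2-v_0^2(1+\kappa^2)$. The bound on $\chi^2_{\min}$ is unchanged, since the test point can be given equal $ee$ and $\mu\mu$ entries. Therefore

$$(1-f)\mathcal Q+f(t_{ee}-v_0\kappa)^2<0.00273 .$$

The limits in Eqs. (17) and (22) grow by less than 4%, and $|t_{ee}|<0.41$. Equation (12) now applies to $(1-f)t_\mu+ft_{ee}$. The intervals in Eqs. (12) and (23) then widen by less than $0.008$ on each side. Section VI assumes SM couplings for $\nu_e$.

**Larger QCD uncertainties.** Reference [2] also considered an error of $0.0107$ on the Paschos–Wolfenstein ratio, due to the strange asymmetry [16]. Adding it to $D$ at fixed $S$ gives $\sigma_\Omega=0.0062$, and hence $|t_\mu|<0.022$ and $|\mathbf t|<0.10$. Equation (27) is unchanged. The second CE$\nu$NS branch of Sec. V would then no longer be excluded.

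**Target composition.** NuTeV corrects for its neutron excess using SM couplings. Let $\xi_-\simeq-0.023$ [17] and $\xi_+$ be the $u$–$d$ asymmetries of the valence and total quark momenta, with $\xi_-<\xi_+<0$. In the parton model, vector NSI then add

$$2a_1\xi_-s_\mu\ \ \text{to}\ D,\qquad 2\xi_+(v_1s_\mu+v_0t_\mu+{\rm Re}\,\mathbf s^\dagger\mathbf t)\ \ \text{to}\ S .$$

In the region of Sec. V, we estimate that these terms move $t_\mu$ by less than $0.001$ and $\Omega$ by less than $0.0005$. On the second branch they raise the predicted $\Omega$, which strengthens its exclusion. Strange quarks dilute $\delta S$ by about 10% or less, which changes $\Omega$ by less than $0.0007$. These estimates are small compared with the errors and are not included in Table I.

**Choice of nucleus.** Argon gives $\beta=0.868$ and CsI gives $\beta=0.811$, so $\mathcal Q$ is positive definite for both. With either nucleus, the limit on $|\mathbf t|$ changes by less than 2%. The limit on $|\mathbf s|$ becomes about $0.14$ for argon and $0.12$ for CsI.

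The sum rule also shows where progress can be made. The deep inelastic part of $\Omega$ is approximately $0.46\,\delta g_L^2+1.54\,\delta g_R^2$, and it accounts for over 80% of the variance. Better antineutrino neutral-current data, which determine $g_R^2$, would therefore help most, although the flavor-changing limits improve only as the square root of the error. By Eq. (24), a lower limit on $b$ is the one further input needed to obtain small bounds on all twenty vector and axial parameters together.
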